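# A fermionic formula for the Coulomb branch HWG and the freely generated 3d Sicilian mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a manifestly positive formula for the highest weight generating function (HWG) of the Coulomb branch of any good or ugly 3d $\mathcal N=4$ quiver with unitary nodes and bifundamental matter. It arises from the monopole formula by restricting the fluxes and replacing the dressing factors of balanced nodes by $q$-binomial coefficients. The formula proves, for every rank, the five HWGs of Hanany and Pini. We then determine all good star-shaped quivers, with any number of legs, whose HWG is freely generated. Apart from the affine Dynkin quivers, there are exactly five infinite families and four exceptional theories.

## 1 Introduction

The monopole formula [1] gives the Hilbert series (HS) of a 3d $\mathcal N=4$ Coulomb branch as a sum over magnetic fluxes. For the star-shaped mirrors of Sicilian theories [2] it can be reorganised using Hall–Littlewood polynomials [3]. The decomposition of the chiral ring under the global symmetry is recorded by the highest weight generating function (HWG) [4], which is usually extracted from the HS one theory at a time.

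Hanany and Pini [5] presented HWGs for five families of quivers and tested them at low rank. Each is either a product of simple poles (*freely generated*) or has one additional numerator factor (a *complete intersection*). They asked which star-shaped quivers have such simple HWGs.

More examples have appeared since, in five-dimensional theories [6], six-dimensional theories [7] and hyperkähler quotients [8]. Minimally unbalanced quivers were listed in [9]. The HWGs of height two nilpotent orbits [10] were extended to background fluxes in [11]. We know of no general positive formula for the HWG, and of no completeness result for these examples.

This paper gives such a formula (Theorem 1), evaluates it in closed form (Theorems 2 and 3), and settles the freely generated case of the question of [5] for good quivers (Theorem 4). We do not classify complete intersections.

Our main tool is the identity of Di Francesco and Kedem [13] for Kirillov–Reshetikhin fermionic sums [12]. Its relevance is suggested by the identification of ADE Coulomb branches with affine Grassmannian slices [14], and of Demazure modules with fusion products [15]. The proof uses neither identification.

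Sections 2 and 3 review the monopole formula and fermionic sums. Section 4 collects the results, which are proved in sections 5–7. Two auxiliary computations are in appendix A.

## 2 The Coulomb branch Hilbert series and the HWG

We write $q=t^2$, $x_+=\max(x,0)$ and
$$(q)_m=\prod_{a=1}^m(1-q^a),\qquad [p,m]=\prod_{a=1}^m\frac{1-q^{p+a}}{1-q^a}.$$
PE is the plethystic exponential. Dynkin diagrams are numbered as in Bourbaki. In particular, $E_n$ is the chain $1,3,4,\dots,n$ with node 2 attached to node 4.

### 2.1 The monopole formula

Consider a connected quiver with nodes $i\in I$, gauge group $\prod_iU(v_i)/U(1)$, and $a_{ij}$ bifundamentals between distinct nodes. Flavours are included by merging them into one extra $U(1)$ node.

On the lattice with basis $\alpha_i$ put $(\alpha_i,\alpha_j)=2\delta_{ij}-a_{ij}$ and $v=\sum v_i\alpha_i$. Inequalities between vectors refer to the coefficients in this basis.

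A *flux* $\mathbf n$ assigns $v_i$ unordered integers $n_{i,a}$ to each node, modulo a common shift. Define
$$m_{i,k}=\#\{a:n_{i,a}=k\},\qquad \beta_k=\sum_i\#\{a:n_{i,a}\le k\}\,\alpha_i,\qquad \gamma=-\sum_{i,a}n_{i,a}\alpha_i .$$
Since $|n-n'|$ counts the unit intervals between $n$ and $n'$, the monopole dimension is
$$2\Delta=\sum_{k\in\mathbb Z}f(\beta_k),\qquad f(\beta)=-(\beta,v-\beta).$$
The monopole formula is
$$\mathrm{HS}(t,z)=(1-q)\sum_{\mathbf n}t^{2\Delta}z^{\gamma}\prod_{i,k}\frac1{(q)_{m_{i,k}}}.\tag{2.1}$$
The theory is *good* if $f(\beta)\ge2$ for all $0<\beta<v$, and *good or ugly* if $f(\beta)\ge1$ there [16].

A *block* $\eta=\sum\eta^i\alpha_i$ at position $k$ consists of $\eta^i$ entries equal to $k$ on each node $i$. For a flux made of blocks $\eta_a$ at positions $k_a$,
$$2\Delta=-\sum_{a<b}(\eta_a,\eta_b)\,|k_a-k_b|.\tag{2.2}$$

With $r=\sum v_i-1$, the HS is a rational function satisfying
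$$\mathrm{HS}(t,z^{-1})=\mathrm{HS}(t,z),\qquad \mathrm{HS}(t^{-1},z^{-1})=t^{2r}\,\mathrm{HS}(t,z).\tag{2.3}$$
The first identity follows from $\mathbf n\to-\mathbf n$. The second is the familiar palindromic property, proved in appendix A.1.

### 2.2 Balanced nodes

The *excess* of node $i$ is $e_i=-(\alpha_i,v)$, and the node is *balanced* if $e_i=0$. Fix a proper subset $B\subset I$ of balanced nodes and let $J=I\setminus B$.

Let $c$ be a connected component of $B$. Its Cartan matrix sends the positive vector $v_c=\sum_{i\in c}v_i\alpha_i$ to a nonzero non-negative vector. Hence $c$ is an ADE diagram, and in terms of fundamental weights
$$v_c=\sum_{i\in c,\;u\in J}a_{iu}v_u\,\omega_i .\tag{2.4}$$

Let $G$ be the semisimple group with diagram $B$. It acts on the Coulomb branch ([16], [17, appendix A]), so the HS is a character of $G_{global}=G\times U(1)^{|J|-1}$. The $G$-weight $\mathrm{wt}\,\gamma$ has Dynkin labels $(\alpha_i,\gamma)$, $i\in B$. We write $z^\gamma$ as $\mu^{\mathrm{wt}\,\gamma}$ times abelian fugacities, which record $\gamma_J$ modulo $\mathbb Qv_J$. Thus $z^\gamma=1$ exactly when $\gamma\in\mathbb Qv$.

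The HWG replaces each irreducible character $\chi_\lambda$ in the HS by $\mu^\lambda=\prod\mu_i^{\lambda_i}$. By the Weyl character formula,
$$\mathrm{HWG}=\text{dominant part of }\ \mathrm{HS}\cdot\prod_{\alpha>0}(1-\mu^{-\alpha}).\tag{2.5}$$

We have $\mathrm{wt}\,\beta=\beta_B-\sigma(\beta_J)$, where $\sigma(\beta_J)=\sum_{i\in B,\,u\in J} a_{iu}\beta^u\omega_i$. Completing the square in $\beta_B$ gives
$$f(\beta)=|\mathrm{wt}\,\beta|^2+F(\beta_J),\qquad F(0)=F(v_J)=0 .\tag{2.6}$$

Let $\theta$ be the highest root of $c$. We use the standard fact that every nonzero dominant element of the root lattice is $\ge\theta$. Define the *level* of $c$ by
$$\ell=(v_c,\theta)=\sum_{i\in c,\;u\in J}a_{iu}v_u\theta^i\ \ge2 .$$
A node $j\in c$ with $(\alpha_j,\theta)>0$ is a *head*. Types $D$ and $E$ have one head $j$, with $\theta=\omega_j$. Type $A_n$ has $\theta=\omega_1+\omega_n$.

### 2.3 Star-shaped quivers

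A star-shaped quiver is a tree with simple edges, formed by a central node and at least three legs. If it is good, then $e_i=f(\alpha_i)-2\ge0$ for all $i$. The rank differences along a leg, including the final drop to zero, are therefore non-increasing. They form a partition of the central rank, which labels the leg. In particular, ranks decrease strictly away from the centre, and every $U(1)$ node is a leaf.

## 3 Fermionic sums

Let $\nu_1,\nu_2,\dots$ be dominant weights of $G$, almost all zero. We sum over sequences $m_k=\sum_{i\in B}m_{i,k}\alpha_i\ge0$, $k\ge1$, almost all zero. Put
$$\pi_k=\sum_{l\ge k}\nu_l,\quad \tau_k=\sum_{l\ge k}m_l,\quad p_k=\sum_{l=1}^k(\pi_l-\tau_l),\quad E=\tfrac12\sum_{l\ge1}|\pi_l-\tau_l|^2,$$
and $p_{i,k}=(\alpha_i,p_k)$. Define
$$\mathsf N_\nu=\sum_m\mu^{p_\infty}q^E\prod_{i,k}[p_{i,k},m_{i,k}],\qquad Z_\nu(q)=\sum_m\frac{\mu^{p_\infty}q^E}{\prod_{i,k}(q)_{m_{i,k}}}.$$
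Each power of $\mu$ receives finitely many terms. Let $\mathsf M_\nu$ be $\mathsf N_\nu$ restricted to the sequences with all $p_{i,k}\ge0$.

We use two published results.

* **The $M=N$ identity** [13]. The dominant part of $\mathsf N_\nu$ equals $\mathsf M_\nu$. This is proved in [13] for simple simply-laced $G$, with an exponent differing from $E$ by the constant $\frac12\sum|\pi_l|^2$. Both sums factorise over simple factors.
* **Hua's formula** [18], for ADE quivers. We have $Z_0(q)=\mathrm{PE}\big[\frac q{1-q}\sum_{\alpha>0}\mu^{-\alpha}\big]$.

The second result gives
$$Z_0(q^{-1})=\prod_{\alpha>0}\prod_{a\ge0}(1-q^a\mu^{-\alpha}),\qquad Z_0(q)Z_0(q^{-1})=\prod_{\alpha>0}(1-\mu^{-\alpha}).\tag{3.1}$$

The next identity is due to Mozgovoy [19] when $\nu_k=0$ for $k>1$.

**Lemma 1.** $\mathsf N_\nu=Z_\nu(q)\,Z_0(q^{-1})$.

*Proof.* For every integer $p$, the $q$-binomial theorem gives
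$$[p,m]=\sum_{m'+m''=m}\frac{q^{m'p}}{(q^{-1})_{m'}\,(q)_{m''}}.$$
Split $\tau=\tau'+\tau''$ accordingly. Then $\sum_k(m'_k,p_k)=\sum_l(\tau'_l,\pi_l-\tau_l)$, and
$$\tfrac12|\pi_l-\tau_l|^2+(\tau'_l,\pi_l-\tau_l)=\tfrac12|\pi_l-\tau''_l|^2-\tfrac12|\tau'_l|^2 .$$
The sums over $m'$ and $m''$ therefore separate. ∎

## 4 Overview of the results

### 4.1 The HWG of a general quiver

For a flux and a node $i\in B$, define the *vacancy numbers*
$$p_{i,k}=\sum_{l<k}(\alpha_i,\beta_l)=2\sum_a(k-n_{i,a})_+-\sum_ja_{ij}\sum_b(k-n_{j,b})_+ .\tag{4.1}$$
For large $k$ they equal the Dynkin labels of $\gamma$. Call the flux *admissible* if all $p_{i,k}\ge0$.

**Theorem 1.** *For every good or ugly quiver and every proper subset $B\subset I$ of balanced nodes,*
$$\mathrm{HWG}=(1-q)\sum_{\mathbf n\ \mathrm{admissible}}t^{2\Delta}z^\gamma\prod_{i\in B,\;k}[p_{i,k},m_{i,k}]\prod_{u\in J,\;k}\frac1{(q)_{m_{u,k}}}.\tag{4.2}$$

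Since $J\neq\emptyset$, each flux contributes $t^{2\Delta}z^\gamma$ times a series in $q$ with non-negative coefficients and constant term 1. There are no cancellations.

### 4.2 Theories of level two

For a component of level two, put $\lambda_1=\theta_1=\theta$. Let $\theta_{a+1}$ be the highest root of the support of $v_c-\lambda_a$, and put $\lambda_{a+1}=\lambda_a+\theta_{a+1}$. Section 6.2 shows that this is well defined and ends at some $\lambda_s=v_c$. Set
$$\Sigma=\sum_c\sum_{a=1}^{s}\mu^{\lambda_a}t^{2a},\qquad x_u=t^{2+e_u}z^{-\alpha_u}\quad(u\in J).$$

**Theorem 2.** *Suppose every component of $B$ has level two and is adjacent to every node of $J$. Then*
$$\mathrm{HWG}=\begin{cases}\mathrm{PE}[\Sigma] & J\text{ is one }U(1),\\ \mathrm{PE}[\Sigma+t^4+(1+t^2)x_u-t^4x_u^2] & J\text{ is one }U(2),\\ \mathrm{PE}[\Sigma+t^2+x_u+x_{u'}-x_ux_{u'}] & J\text{ is two }U(1)\text{ nodes.}\end{cases}$$

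This contains all five families of [5], for every $N$.

### 4.3 Theories of level three

**Theorem 3.** *The quivers in rows 7, 8 and 9 of Table 1 have the following HWGs, where $y$ is a $U(1)$ fugacity:*
$$\mathrm{HWG}_{E_6}=\mathrm{PE}\big[\mu_2(t^2+t^4)+\mu_1\mu_6t^4+2\mu_4t^6+\mu_3\mu_5t^8\big],\tag{4.3}$$
$$\begin{aligned}\mathrm{HWG}_{E_7\times U(1)}=\mathrm{PE}\big[&t^2+(1+t^2)(\mu_1t^2+\mu_6t^4+\mu_4t^8)+2\mu_3t^6\\&+(y+y^{-1})(\mu_7t^3+\mu_2t^5+\mu_5t^7)\big],\end{aligned}\tag{4.4}$$
$$\begin{aligned}\mathrm{HWG}_{E_8}=\mathrm{PE}\big[&(1+t^2)(\mu_8t^2+\mu_1t^4+\mu_6t^8+\mu_4t^{14})\\&+2(\mu_7t^6+\mu_2t^8+\mu_3t^{10}+\mu_5t^{12})\big].\end{aligned}\tag{4.5}$$

The HWG of the $E_6$ theory was obtained in [7]. We are not aware of (4.4) or (4.5) in the literature.

### 4.4 The classification

Following [5], we now take $B$ to be the set of all balanced nodes, omitting one $U(1)$ node if every node is balanced. The HWG is *freely generated* if it equals $\prod_a(1-x_a)^{-1}$ for finitely many monomials $x_a$.

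**Theorem 4.** *A good star-shaped quiver has a freely generated HWG if and only if it is an affine $D_4$, $E_6$, $E_7$ or $E_8$ quiver, or appears in Table 1.*

| | $G_{global}$ | Legs | Argument of PE |
|---|---|---|---|
| 1 | $SU(2N)$, $N\ge5$ | $(1^N),(1^N),(N-2,2)$ | $S_A+t^4+\mu_N(t^{N-2}+t^N)$ |
| 2 | $SO(4N+4)$, $N\ge4$ | $(1^{2N}),(N,N),(N-1,N-1,2)$ | $S_D+t^4+\mu_{2N+2}(t^{N-1}+t^{N+1})$ |
| 3 | $SO(4N+6)\times U(1)$, $N\ge2$ | $(1^{2N+1}),(N,N,1),(N,N,1)$ | $S_D+t^2+(y\mu_{2N+2}+y^{-1}\mu_{2N+3})t^{N+1}$ |
| 4 | $SU(2N)\times U(1)$, $N\ge3$ | $(1^N),(1^N),(N-1,1),(N-1,1)$ | $S_A+t^2+(y+y^{-1})\mu_Nt^N$ |
| 5 | $SO(4N+4)$, $N\ge2$ | $(1^{2N}),(N,N),(N,N),(2N-1,1)$ | $S_D$ |
| 6 | $E_8$ | $(2^5),(5,5),(3,3,3,1)$ | $\mu_8t^2+\mu_1t^4$ |
| 7 | $E_6$ | $(2^3),(2^3),(3,3),(5,1)$ | see (4.3) |
| 8 | $E_7\times U(1)$ | $(3^3),(4,4,1),(2^4,1)$ | see (4.4) |
| 9 | $E_8$ | $(3^5),(5^3),(7,7,1)$ | see (4.5) |

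**Table 1.** Here $S_A=\sum_{a=1}^{N-1}\mu_a\mu_{2N-a}t^{2a}$ and $S_D=\sum_{a=1}^N\mu_{2a}t^{2a}$.

Rows 1–3 are the freely generated star-shaped families of [5]. Among three-legged quivers with an unbalanced node, exactly three theories lie outside them.

## 5 Derivation of the HWG formula

We prove Theorem 1. Fix the fluxes on $J$, which also fixes the overall shift. Write $b_k=(\beta_k)_B$ and $\sigma_k=\sigma((\beta_k)_J)$. Both sequences run from $0$ to $v_B$, and the increments $\nu_k=\sigma_k-\sigma_{k-1}$ are dominant.

By (2.6), the sum in (2.1) over the fluxes on $B$ is a factor depending only on the fluxes on $J$, times
$$\mathcal F=\sum_{b}\frac{q^{\frac12\sum_k|b_k-\sigma_k|^2}\ \mu^{\sum_k(b_k-\sigma_k)}}{\prod_{i\in B,\,k}(q)_{m_{i,k}}}.$$
By (2.5), it suffices to find the dominant part of $\mathcal F\prod_{\alpha>0}(1-\mu^{-\alpha})$.

Choose a large integer $L$. Translate all fluxes so that $\nu_l=0$ for $l\le2L$, which does not change $\mathcal F$. Then $\pi_l=v_B$ for $1\le l\le2L$.

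Consider a term of $Z_\nu$ with $E<L$. Each $l\le2L$ with $\tau_l\ne v_B$ contributes at least 1 to $E$, since $\tau_l-v_B$ lies in the root lattice. So $\tau_l=v_B$ for some $l\le L$ and for some $l\ge L$. As $\tau_l$ is non-increasing, $\tau_L=v_B$.

Cut the sequence at $L$:

* the vectors $\tau_l-v_B$ with $l<L$ define a term of $Z_0$;
* the vectors $b_{l-1}=v_B-\tau_l$ with $l\ge L$ define a term of $\mathcal F$, because $\pi_l-\tau_l=b_{l-1}-\sigma_{l-1}$.

The original term is the product of these two. By the same estimate, every pair of terms with total exponent less than $L$ arises exactly once. Hence $Z_\nu=Z_0\mathcal F+O(q^L)$. Lemma 1 and (3.1) now give
$$\mathsf N_\nu=\mathcal F\prod_{\alpha>0}(1-\mu^{-\alpha})+O(q^L).$$

The dominant part of the left side is $\mathsf M_\nu$. Its binomials are polynomials in $q$, so modulo $q^L$ only terms with $E<L$ matter. In such a term, $p_1=v_B-\tau_1$ is dominant and $\le0$, and hence zero. The part before the cut is therefore trivial, and the $p_{i,k}$ of section 3 coincide with (4.1).

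Thus, modulo $q^L$, $\mathsf M_\nu$ is the sum $\mathcal F$ restricted to admissible fluxes, with $1/(q)_{m_{i,k}}$ replaced by $[p_{i,k},m_{i,k}]$. Letting $L\to\infty$ and summing over the fluxes on $J$ gives (4.2). ∎

## 6 Theories of level two and three

### 6.1 Removing the highest root

The following step is a version, for fluxes, of Kostant's cascade of orthogonal roots and of quiver subtraction [20].

**Lemma 2.** *Let $k_0$ be the smallest entry of an admissible flux on a component $c$ and its neighbours. Then the flux contains the block $\theta$ at $k_0$.*

*Proof.* Let $b=(\beta_{k_0})_c$. For $i\in c$, the condition $p_{i,k_0+1}\ge0$ says $(\alpha_i,b)\ge\sum_{u\in J}a_{iu}\beta_{k_0}^u$. So $b$ is dominant. If $b=0$, no neighbour has an entry $k_0$ either, contradicting the definition of $k_0$. Hence $b\ge\theta$. ∎

Removing this block leaves a flux for the ranks $v-\theta$, whose vacancy numbers $p'$ satisfy
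$$p_{i,k}=p'_{i,k}+(\alpha_i,\theta)(k-k_0)_+ .$$
Nodes of $B$ that are not heads remain balanced. They keep their conditions and their binomials, since $p_{i,k_0}=0$ on $c$. Those left with rank zero have only neighbours of rank zero and can be dropped. The lemma can therefore be applied again to the others.

The heads are treated separately. We need two cases.

**(H0) The head $j$ has no entry left.** For $k\ge k_0$ the increments $p_{j,k+1}-p_{j,k}=(\alpha_j,\beta_k)$ are at least $(\alpha_j,v)=0$. So $j$ imposes no condition and contributes the factor 1.

**(H1) The head $j$ has $(\alpha_j,\theta)=1$ and one entry $n_j$ left.** The increments are non-increasing for $k_0\le k<n_j$ and non-negative afterwards. The conditions at $j$ therefore reduce to
$$P_j:=p_{j,n_j}=n_j-k_0-\sum_b(n_j-n_b)_+\ \ge0,\tag{6.1}$$
where $n_b$ runs over the remaining entries on nodes adjacent to $j$, counted with edge multiplicity. The node contributes $1+q+\dots+q^{P_j}$.

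### 6.2 Level two: proof of Theorem 2

If $\ell=2$, then $(v_c-\theta,\theta)=0$, so all heads are in case (H0).

Let $\theta'$ run over the highest roots of the components of the support of $v_c-\theta$. Each of these components has level $(v_c,\theta')\ge2$. The levels add up to at most 2, because $\sum\theta'\le\theta$ and $v_c$ is dominant. So at most one component remains. It has level two, and $\theta'$ agrees with $\theta$ on the nodes adjacent to $J$.

Iterating, the admissible fluxes on $c$ consist of mutually orthogonal blocks $\theta_1,\dots,\theta_s$ at positions
$$k_1\le\dots\le k_s\le k_{s+1},$$
where $k_{s+1}$ is the smallest entry on the neighbours of $c$. All binomials equal 1. Each unit of the gap $k_{a+1}-k_a$ contributes $\mu^{\lambda_a}t^{(\lambda_a,\lambda_a)}=\mu^{\lambda_a}t^{2a}$. Summing over the gaps gives $\mathrm{PE}[\Sigma]$.

When all gaps vanish, all entries are equal, except possibly one entry on a node $u\in J$ that is larger by $d$. This flux has monomial $x_u^d$. The remaining sum is 1 for a single $U(1)$. For $U(2)$ it is
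$$\frac1{1-q^2}+\frac{x_u}{(1-q)(1-x_u)}=\mathrm{PE}[q^2+x_u+qx_u-q^2x_u^2].$$
For two $U(1)$ nodes it is
$$\frac1{1-q}\Big(1+\frac{x_u}{1-x_u}+\frac{x_{u'}}{1-x_{u'}}\Big)=\mathrm{PE}[q+x_u+x_{u'}-x_ux_{u'}].$$
This proves the theorem. ∎

### 6.3 Theories with unitary and orthogonal global symmetry

For $A_{2N-1}$ with $v_c=\omega_k+\omega_{2N-k}$, one has $\lambda_a=\omega_a+\omega_{2N-a}$ for $a\le k$. For $D_n$ with $v_c=\epsilon_1+\dots+\epsilon_{2s}$ in orthonormal coordinates, one has $\lambda_a=\epsilon_1+\dots+\epsilon_{2a}$. The families of [5] have the following data.

| Family | $J$ | $\Sigma$ | $x_u$ |
|---|---|---|---|
| mirror of $(k)-[2N]$ | $U(1)$ | $\sum_{a\le k}\mu_a\mu_{2N-a}t^{2a}$ | |
| $SU(2N)$ | $U(2)$ | $S_A+\mu_N^2t^{2N}$ | $\mu_Nt^{N-2}$ |
| $SU(2)\times SU(2N)$ | $U(2)$ | $\nu^2t^2+S_A+\mu_N^2t^{2N}$ | $\nu\mu_Nt^{N-1}$ |
| $SO(4N+4)$ | $U(2)$ | $S_D+\mu_{2N+2}^2t^{2N+2}$ | $\mu_{2N+2}t^{N-1}$ |
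| $SO(4N+6)\times U(1)$ | $U(1)^2$ | $S_D+\mu_{2N+2}\mu_{2N+3}t^{2N+2}$ | $y\mu_{2N+2}t^{N+1}$, $y^{-1}\mu_{2N+3}t^{N+1}$ |

In this table $\nu$ is the $SU(2)$ fugacity. Substituting into Theorem 2 gives the five formulae of [5]. In the second, fourth and fifth lines, the negative term cancels the last term of $\Sigma$.

Rows 4 and 5 of Table 1 follow in the same way from $v_c=2\omega_N$ and $v_c=\omega_{2N}$. Row 6 follows from $\lambda_1=\omega_8$ and $\lambda_2=v_c=\omega_1$. An affine quiver has $v_c=\theta$ and HWG $\mathrm{PE}[\mu^\theta t^2]$.

### 6.4 $G_{global}=E_6$, $E_7\times U(1)$ and $E_8$: proof of Theorem 3

Row 9 is $E_8$ with a $U(1)$ node $u$ attached to node 2. Removing highest roots gives four steps, all in case (H1).

| Component | Ranks of nodes $1,\dots,8$ before removal | Head |
|---|---|---|
| $E_8$ | $(5,8,10,15,12,9,6,3)$ | 8 |
| $E_7$ | $(3,5,6,9,7,5,3,1)$ | 1 |
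| $D_6$ on nodes 2–7 | $(1,3,3,5,4,3,2,1)$ | 6 |
| $D_4$ on nodes 2–5 | $(1,2,2,3,2,1,1,1)$ | 4 |

Afterwards all ranks are 1, and nodes 2, 3, 5, 7 are $A_1$ components of level two. Row 8 is the same process started from the second line, with node 8 in $J$.

Row 7 has ranks $(2,3,4,6,4,2)$ and $u$ attached to node 4. One (H1) step with head 2 leaves a level two $A_5$ on nodes $1,3,4,5,6$.

Call the (H1) heads and the nodes of $J$ *sites*. In all three theories, each site retains one entry and no two sites are adjacent. The final level two components join pairs of sites, and form the edges of a tree on the sites.

**Free parameters.** At an (H1) step, the requirement that $k_0$ be minimal follows from (6.1) and the later conditions. Indeed, (6.1) gives $k_0\le n_j$ and $k_0\le n_b$. By Lemma 2, the minimum on each component of $c\setminus j$ and its neighbours is one of the $n_b$. We may therefore trade $k_0$ for an unconstrained $P_j\ge0$.

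For a final component with blocks at $k_1\le\dots\le k_s$, joining sites with entries $n,n'$, use the non-negative parameters
$$k_{a+1}-k_a\quad(a<s),\qquad n-k_s,\qquad n'-k_s .$$
Because the sites form a tree, these parameters and the $P_j$ are independent. They determine the flux up to a shift.

**Weights.** By Lemma 2, a block supported on or next to a site $j$ has position at most $n_j$. So the Dynkin label at a site $j\in B$ is $P_j$.

Each of the two parameters of an $A_1$ node $i$ contributes $\omega_i$. The four parameters of the $A_5$ contribute $\omega_1+\omega_6$, $\omega_3+\omega_5$, $\omega_4$ and $\omega_4$. In row 8, the abelian charge $n_u-n_8$ is the sum of the differences $n-n'$ across nodes 2, 5 and 7.

**Degrees.** The removed roots $\theta_b$, at positions $k_b$, are mutually orthogonal, and so are the sites. By (2.2),
$$2\Delta=-\sum_{b}\sum_{\text{sites }j}(\theta_b,\alpha_j)(n_j-k_b)=\sum_b(\theta_b,\gamma+k_bv)=(h,\gamma),\qquad h=\sum_b\theta_b .$$
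Here $h^i=v_i-1$ on sites and $h^i=v_i$ elsewhere. Each $\mu_i$ therefore comes with $t^{h^i}$.

Finally,
$$\sum_{P\ge0}(1+q+\dots+q^P)x^P=\mathrm{PE}[(1+q)x].$$
All other sums are geometric, and $J$ contributes $(1-q)^{1-|J|}$. This gives (4.3)–(4.5). ∎

## 7 Star-shaped quivers with freely generated HWG

We prove Theorem 4. The listed quivers are good by appendix A.2, and their HWGs are freely generated by section 6.

Conversely, take a good star-shaped quiver with $\mathrm{HWG}=\prod_{a=1}^D(1-x_a)^{-1}$. If every node is balanced, the graph is affine and $v$ is a multiple of the null root $\delta$. Since $f(\delta)=0$, goodness forces $v=\delta$. So assume that some node is unbalanced.

The generators $x_a$ have dominant weights and degrees $d_a\ge2$. For each component, $x_\theta=t^2z^\theta$ occurs in (4.2), and so is a generator. Except in Lemma 6, we set the abelian fugacities to 1. Write $H_\lambda(t)$ for the coefficient of $\mu^\lambda$ in the HWG.

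### 7.1 A bound on the generators

The next argument is in the spirit of Brion's study of polynomial algebras of highest weight vectors [21]. Let $\kappa=\sum\kappa_i\omega_i$ be the sum of the weights of all generators, and let $d=\sum d_a$.

**Lemma 3.** *The set $B$ is non-empty. If $\kappa_i>0$ for $i=j$ and for all neighbours $i\in B$ of $j$, then $\kappa_j\le2$.*

*Proof.* If $B$ is empty, then HWG = HS and (2.3) gives $d=2r$. But the pole at $t=1$ has order $D\ge2r$ by appendix A.1, so $d\ge4r$. This is a contradiction.

Let $W$ be the Weyl group and $\rho$ the Weyl vector of $G$. We have
$$\mathrm{HS}=\sum_{w\in W}w\Big(\mathrm{HWG}\Big/\prod_{\alpha>0}(1-\mu^{-\alpha})\Big).$$
Inverting all variables multiplies the HWG by $\pm t^d\mu^\kappa$ and the denominator by $\pm\mu^{2\rho}$. By (2.3),
$$t^{2r}\,\mathrm{HS}=\pm t^d\sum_\lambda H_\lambda\,\chi_{\lambda+\kappa-2\rho},$$
where $\chi$ is defined for all weights by the Weyl formula. The trivial character occurs on the left. Hence there are $\lambda$ with $H_\lambda\ne0$ and $w\in W$ such that
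$$\lambda+\kappa-\rho=w\rho .$$

Let $K=\{i\in B:\kappa_i=0\}$. The labels of $\lambda$ vanish on $K$, so those of $w\rho$ equal $-1$ there. Off $K$ they are non-negative, and hence positive because $w\rho$ is regular.

Let $w_K$ be the longest element of the Weyl group of $K$. Then $w_Kw\rho$ has label 1 on $K$. For $i\notin K$, pass from $\alpha_i$ to $w_K\alpha_i$ by simple reflections in $K$. Each step changes the root by at most one simple root of $K$, and so changes its pairing with $w\rho$ by at most 1. This pairing never vanishes, so it stays positive.

Thus $w_Kw\rho$ is dominant, and $w=w_K$. For $j$ as in the statement, $w_K\alpha_j=\alpha_j$, so $\lambda_j+\kappa_j=2$. ∎

**Lemma 4.** *No component has type $A_1$. If a component has $\ell\ge3$, then $t^6\mu^{2\theta-\alpha_j}$ occurs in the HWG for some head $j$, and $\kappa_i\le2$ for every head $i$.*

*Proof.* Suppose $\{i\}$ is a component. By Lemma 3, $x_\theta=t^2\mu_i^2$ is the only generator containing $\mu_i$. Take a neighbour $u$ of $i$. The flux whose only nontrivial $\beta_k$ is $v-\alpha_u$ is admissible and has $\mu_i$-exponent 1, a contradiction.

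Now let $\ell\ge3$ and put $\xi=v_c-\theta\ge0$. Since $(\xi,\theta)>0$, some head has positive coefficient in $\xi$. Choose a root $\beta\le\xi$ with $(\beta,\theta)=1$ and of maximal height.

Suppose $i\in c$ is not a head and $(\beta,\alpha_i)<0$. Then $(\xi-\beta,\alpha_i)>0$, so the root $\beta+\alpha_i$ is $\le\xi$. This contradicts maximality. Therefore the positive root $\zeta=\theta-\beta$ pairs non-positively with all nodes other than heads. It contains exactly one head $j$, with coefficient 1. So $2=(\zeta,\zeta)\le(\zeta,\alpha_j)$, which forces $\zeta=\alpha_j$.

The vector $\eta=2\theta-\alpha_j$ is thus $\le v_c$. It is dominant and has $f(\eta)=6$, so $t^6\mu^\eta$ occurs in (4.2).

In types $D$ and $E$, $\eta$ is the sum of the $\omega_i$ over the neighbours of $j$. In type $A_n$, $\eta$ and its conjugate are $2\omega_1+\omega_{n-1}$ and $\omega_2+2\omega_n$, and both occur by (2.3). In either case Lemma 3 applies to every head. ∎

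### 7.2 The level of a balanced component

**Lemma 5.** *Every component has $\ell\le3$.*

*Proof.* Suppose $\ell\ge4$. By Lemma 4, at most one product of non-singlet generators other than $x_\theta$ has weight $\theta$. Hence
$$H_\theta-t^2H_0=0\quad\text{or}\quad H_\theta-t^2H_0=t^{d'}H_0 .\tag{7.1}$$

We first show $d'\ge3$. A term of degree 2 and weight $\theta$ comes from a single nontrivial $\beta_k=\beta$ with $f(\beta)=2$. Lemma 2 gives $\beta\ge\theta$, and $f(\beta-\theta)=2-4+2=0$. Goodness forces $\beta=\theta$, so there is only one such term.

Now take any admissible flux of weight zero, and move its block $\theta$ from $k_0$ to $k_0-1$. This map is injective. It raises $2\Delta$ by 2 and the weight by $\theta$. It also raises $p_{i,k}$ by $(\alpha_i,\theta)$ for $k\ge k_0$. The new flux is therefore admissible, and its binomials are coefficientwise at least the old ones.

If the original flux has $2\Delta\le3$, it has at most one nontrivial $\beta_k$, so all its vacancy numbers vanish. After the move, the $\ell-2$ remaining entries on the heads have vacancy number 1. The product of their binomials is coefficientwise at least $1+q+q^2$. Consequently, through order $t^7$,
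$$H_\theta-t^2H_0\ \ge\ (t^4+t^6)H_0\quad\text{coefficientwise.}$$

Write $H_0=1+h_2t^2+\cdots$. Comparing with (7.1) at order $t^4$ forces the second alternative, with $d'=4$. At order $t^6$ we then get $h_2\ge h_2+1$, a contradiction. ∎

**Lemma 6.** *Every component of type $A_n$ has $\ell=2$.*

*Proof.* Suppose $\ell=3$, and restore the abelian fugacities. The ranks $v_i$ have no common divisor $b>1$, since otherwise $v_c/b\ge\theta$ and $\ell\ge2b$. So $z^\beta\ne1$ for $0<\beta<v$, and the coefficient of $t^2z^0$ in (4.2) is $|J|-1$.

After reflecting the diagram if necessary, Lemma 4 gives a monomial of degree 6 and weight $2\omega_1+\omega_{n-1}$. It does not contain $\mu_n$, so it is not divisible by $x_\theta$. Only one other generator $g$ can contain $\mu_1$, and it does so to the first power. Hence $g^2$ divides the monomial, $g$ has weight $\omega_1$, and the quotient is nontrivial.

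The monomial thus has at least three factors, so $g$ has degree 2. Write $g=t^2z^\beta$, coming from a single nontrivial $\beta_k=\beta$.

Every monomial of weight $\omega_1$ is $g$ times a singlet. The coefficient of $t^4z^\beta$ is therefore $|J|-1$. By (4.2) it is at least
$$|J|-1+\#\{u\in J:0<\beta^u<v_u\}.$$
So $\beta^u\in\{0,v_u\}$ for all $u\in J$.

Split (2.4) accordingly as $v_c=\Lambda_0+\Lambda_1$, where $\Lambda_1$ collects the nodes with $\beta^u=v_u$. Then $\beta_c-\Lambda_1=\omega_1$. Modulo the root lattice, $\Lambda_1\equiv\omega_n$ and $\Lambda_0\equiv\omega_1$. Both are nonzero, and together they contain three fundamental weights. One of them is therefore equal to $\omega_1$ or $\omega_n$.

It follows that an unbalanced $U(1)$ is attached to an end of $c$, which we now label as node 1. Writing $v_c=\omega_1+\omega_a+\omega_{a'}$, we find
$$v_1=(\omega_1,v_c)=3-\frac{1+a+a'}{n+1}.$$
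The fraction is an integer strictly between 0 and 2, so $v_1=2$. But a $U(1)$ leaf attached to a node of rank 2 is balanced, a contradiction. ∎

### 7.3 The remaining quivers

A component lying inside a leg has type $A$, and hence level two. Its inner neighbour then has rank at most 2, so the component is a single $U(1)$. Lemma 4 excludes this. Thus $B$ is a single component $c$ containing the centre.

Let $u\in J$ be attached to $i\in c$. Ranks decrease strictly outwards, so $e_u>0$ requires
$$v_i\ge v_u+2.\tag{7.2}$$
Moreover, if $v_u\le2$, then $u$ ends its leg, since a $U(1)$ following a $U(2)$ would be another balanced component.

**Type $A_n$.** Here $v_c=\omega_N+\omega_{n+1-N}$, with ranks $1,2,\dots,N,\dots,N,\dots,2,1$. Adjacent ranks must differ, so $n=2N-1$. The middle node carries one $U(2)$ or two $U(1)$ nodes. These are rows 1 and 4.

In types $D$ and $E$, the centre is the trivalent node. Nodes of $J$ attach to it or to the ends of the Dynkin diagram, with at most one at each end. It remains to list the dominant elements of the root lattice of level at most 3 whose Dynkin labels are supported on these nodes.

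**Type $D_n$.** The three ends have $\theta^i=1$ and the centre has $\theta^{n-2}=2$. The number of spinor weights in $v_c$ must be even, and $3\omega_1$ is not in the root lattice.

At level three, $v_c$ is therefore $\omega_1+\omega_{n-2}$ or $\omega_1$ plus two spinor weights. In each case $v_1=2$, violating (7.2). The same holds for $2\omega_1$.

Up to a diagram automorphism, this leaves $2\omega_n$ with $n$ even, $\omega_{n-1}+\omega_n$ with $n$ odd, and $\omega_{n-2}$ with $n$ even. These are rows 2, 3 and 5.

**Type $E_n$.** The candidates are as follows.

| | $\theta$ | Excluded by (7.2), with $(v_i,v_u)$ | Remaining |
|---|---|---|---|
| $E_6$ | $(1,2,2,3,2,1)$ | $\omega_2$ and $\omega_1+\omega_6$: $(2,1)$; $3\omega_1$ and $3\omega_6$: $(4,3)$ | $\omega_4$ |
| $E_7$ | $(2,2,3,4,3,2,1)$ | $\omega_1$: $(2,1)$; $2\omega_7$: $(3,2)$ | $\omega_2+\omega_7$ |
| $E_8$ | $(2,3,4,6,5,4,3,2)$ | $\omega_8$: $(2,1)$ | $\omega_1$, $\omega_2$ |

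The remaining weights give rows 7, 8, 6 and 9 respectively. The ranges of $N$ in Table 1 are the conditions $e_u>0$. This proves Theorem 4. ∎

## 8 Conclusions

Formula (4.2) computes the HWG directly from the quiver, without Weyl integration. Its positivity also gives lower bounds on multiplicities, and these bounds make the classification of freely generated star-shaped quivers possible.

Two questions remain open. The first is the complete intersection case of the problem posed in [5]. Theorem 2 supplies infinitely many examples, but the proof of Lemma 3 no longer bounds the generators when relations are present. The second concerns quivers whose symmetry is larger than their balanced nodes indicate: Theorem 4 addresses their HWG only with respect to $G_{global}$.

## A Details of the computations

### A.1 The palindromic property

Write $(q)_\eta=\prod_i(q)_{\eta^i}$ and $|\eta|=\sum_i\eta^i$. Grouping fluxes by their distinct values gives
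$$\mathrm{HS}=(1-q)\sum_{v=\eta_0+\dots+\eta_s}\ \prod_{j=0}^s\frac1{(q)_{\eta_j}}\prod_{j=1}^s\frac{X_j}{1-X_j}.$$
The sum is over ordered decompositions with all $\eta_j>0$, and $X_j=t^{f(\beta)}z^\beta$ at $\beta=\eta_0+\dots+\eta_{j-1}$. At $z=1$ all terms are positive for $0<t<1$, and those with $s=r$ have a pole of order $2r$ at $t=1$.

Inversion sends $X/(1-X)$ to $-1-X/(1-X)$. Choosing the term $-1$ merges two consecutive parts. Euler's identity
$$\sum_m\frac{w^m}{(q^{-1})_m}\cdot\sum_m\frac{q^mw^m}{(q)_m}=1$$
shows that a merged part $\eta$ has total weight
$$\sum_{\eta=\eta'_1+\dots+\eta'_b}\frac{(-1)^{b-1}}{\prod_j(q^{-1})_{\eta'_j}}=-\frac{q^{|\eta|}}{(q)_\eta}.$$
Each decomposition is thus reproduced with the factor $(-q^{-1})(-1)^s(-1)^{s+1}q^{r+1}=t^{2r}$. This proves (2.3).

### A.2 Goodness of the listed quivers

In every quiver of Theorem 4, $J$ has total rank at most 2. Let $0<\beta<v$.

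If $\beta_J$ is $0$ or $v_J$, then $\mathrm{wt}\,\beta$ is a nonzero element of the root lattice. So (2.6) gives $f(\beta)\ge2$.

Otherwise, after replacing $\beta$ by $v-\beta$ if necessary, we have $\beta_J=v_J-\alpha_u$, where $u$ is attached to a node $i$ with $\omega_i$ minuscule. (In row 8, take $i=7$.) Then $\mathrm{wt}\,\beta\equiv\omega_i$ modulo the root lattice. A minuscule weight has minimal norm in its coset, so (2.6) gives
$$f(\beta)\ge f(v-\alpha_u)=2+e_u\ge2 .$$
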